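# THE POSSIBLE FAILURES OF REGULARITY FOR BANACH FUNCTION ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract** Let $A$ be a natural, unital Banach function algebra. For a character $x$, let $M_x$ be the ideal of functions that vanish at $x$, and $J_x$ the ideal of those that vanish near $x$. Feinstein and Somerset proved that the hull of $J_x$ is connected, and that $F_y=\{x:J_x\subseteq M_y\}$ has an infinite connected subset when $y$ is off the Shilov boundary. We prove a converse to the first theorem: every closed, reflexive relation with connected sections on a compact Hausdorff space is realized by the relation $J_x\subseteq M_y$. We extend the second to every point with a non-trivial Jensen measure. We also determine which compact metrizable spaces occur as $F_y$ for a natural uniform algebra; the Cantor set is one of them. Several questions of Feinstein and Somerset, and one of Feinstein and Yang, are answered.

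**Maths Reviews Classification 46J20, 46J10**

## 1. Introduction

Let $A$ be a unital Banach function algebra with character space $\Phi_A$ and Shilov boundary $\Gamma_A$. With $M_x$ and $J_x$ as above, set
$$R_A=\{(x,y)\in\Phi_A\times\Phi_A: J_x\subseteq M_y\}.$$
The algebra is regular exactly when $R_A$ is the diagonal. The sections of $R_A$ in one direction are the hulls of the ideals $J_x$, and in the other direction they are the sets $F_y$. One calls $x$ an *R-point* if the hull of $J_x$ is $\{x\}$, and $y$ a *point of continuity* if $F_y=\{y\}$.

These notions are due to Feinstein and Somerset [4]. Their main theorems say that the hull of $J_x$ is always connected [4; 3.2], and that $F_y$ has an infinite connected subset if $y\notin\Gamma_A$ [4; 4.5]. They also showed that $F_y$ is connected for 2-local algebras, and that for uniform algebras it is either a singleton or has a non-empty perfect subset. They left open whether a natural algebra can have just one non-R-point, and whether a natural uniform algebra can have an isolated one.

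Later work has concentrated on particular algebras. Feinstein [1] found a non-regular uniform algebra with no non-trivial Jensen measures. Feinstein and Mortini [3] studied Douglas algebras and sets on which an identity principle holds. Feinstein and Yang [5] distinguished the two kinds of point in algebras $R(X)$, and recorded that $F_y$ contains the support of each Jensen measure for $y$. They asked whether $y$ must be a point of continuity when all other points near $y$ are R-points. To our knowledge, the theorems of [4] have remained the best general results on the shape of the two sections.

Our aim is to find out exactly which shapes can occur. For Banach function algebras, the connectedness theorem turns out to be the only obstruction. Any closed, reflexive relation on a compact Hausdorff space, with connected sections in the first direction, is realized by some $R_A$ on a suitable enlargement of the space (Theorem 3.3). In particular $F_y$ can be any compact Hausdorff space, with $y$ any of its points. Uniform algebras are more restricted. A compact metrizable space $F\neq\{y\}$ occurs as $F_y$ for a natural uniform algebra if and only if every neighbourhood of $y$ in $F$ is uncountable (Theorem 4.4).

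Section 2 contains the positive results. There we show that the component of $y$ in $F_y$ carries every Jensen measure for $y$, and that every component of $F_y$ reaches $\Gamma_A$. Section 3 treats Banach function algebras, and Section 4 treats uniform algebras. In Section 5 we settle the two questions on the hull-kernel topology raised in Section 2 of [4].

One consequence is that several of these questions have opposite answers for the two classes of algebra. A natural Banach function algebra can have a single non-R-point, whereas for a natural uniform algebra each non-R-point is a limit of continua of non-R-points. The question of Feinstein and Yang has a negative answer for the first class and a positive answer for the second. A non-regular natural Banach function algebra can have a second countable hull-kernel topology, whereas for a uniform algebra first countability already implies regularity.

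## 2. Supports, convex hulls, and Jensen measures

In this section we strengthen [4; 4.5], and obtain the restrictions on $F_y$ which are special to uniform algebras.

All algebras are unital, and topological terms refer to the Gelfand topology unless we say otherwise. Let $A$ be natural on $X$, so that $X=\Phi_A$. We write $|f|_E$ for the supremum of $|f|$ on $E$. For closed $E$ we put
$$\widehat E=\{x\in X:|f(x)|\le |f|_E\text{ for all }f\in A\}.$$
This is the character space of the uniform closure of $A|_E$. The uniform closure of $A$ has the same character space and Shilov boundary as $A$. A *Jensen measure* for $y$ is a regular Borel probability measure $\mu$ on $X$ such that $\log|f(y)|\le\int\log|f|\,d\mu$ for all $f\in A$. It is *trivial* if it is the point mass at $y$.

Besides the Shilov Idempotent Theorem, we use three classical results.

* (Bishop, see [6; Chapter II].) Each point of $\widehat E$ has a Jensen measure supported on $E$.
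* (Rossi, see [6; Chapter III].) If $V\subseteq X$ is open and $f\in A$, then $|f|_V\le |f|_{\partial V\cup(V\cap\Gamma_A)}$.
* (Rudin [12].) A continuous complex function on a compact Hausdorff space with no non-empty perfect subset has countable range.

**Lemma 2.1** *Let $A$ be a natural Banach function algebra on $X$. Then $R_A$ is closed. For $y\in X$, the set $F_y$ is the intersection of the supports of the functions $g\in A$ with $g(y)=1$, and every open set containing $F_y$ contains one of these supports.*

**Proof.** We have $g\in J_x$ if and only if $x\notin\operatorname{supp}g$. This gives the description of $F_y$. It also shows that the complement of $R_A$ is the union of the open sets $(X\setminus\operatorname{supp}g)\times\{g\neq0\}$, $g\in A$. The last assertion follows by compactness, on taking a finite product. Q.E.D.

Part (i) of the next theorem is a relative of the localization principle for Jensen measures of Gamelin and Sibony [7]. We give a direct proof, using the familiar device of a Hartogs set.

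**Theorem 2.2** *Let $A$ be a natural Banach function algebra on $X$, let $y\in X$, and let $C$ be a component of $F_y$.*

*(i) If $y\in C$, then $C$ contains the support of every Jensen measure for $y$.*

*(ii) In all cases $C$ meets $\Gamma_A$, and $C\subseteq\widehat{C\cap\Gamma_A}$.*

**Proof.** Let $W$ be an open set containing $C$. Since $C$ is an intersection of relatively clopen subsets of $F_y$, there is an open set $U$ with $C\subseteq U\subseteq W$ and $\partial U\cap F_y=\emptyset$. By Lemma 2.1 there is $g\in A$ with $g(y)=1$ and $g=0$ on $\partial U$.

(i) Let $\mu$ be a Jensen measure for $y$, and let $m\geq1$. Set $\rho=\min(m,1/|g|)$ on $U$ and $\rho=m$ elsewhere. This function is continuous. Put
$$H=\{(x,\zeta)\in X\times\mathbb C:|\zeta|\le\rho(x)\}.$$
Let $B$ be the uniform closure on $H$ of the polynomials $q=\sum_j f_j\zeta^j$ with coefficients $f_j\in A$. Its character space $\widehat H$ consists of the points of $X\times\mathbb C$ at which $|q|\le|q|_H$ for all such $q$, and $\Gamma_B\subseteq H$. Rossi's theorem, applied to $\zeta g$ on $\widehat H\cap(U\times\mathbb C)$, gives $|\zeta g|\le1$ on that set. Hence $(y,\zeta)\in\widehat H$ implies $|\zeta|\le1$.

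Now put $r=\exp\int\log\rho\,d\mu$, and let $|\zeta|<r$. If $|q|_H\le1$, then $|f_j|\le\rho^{-j}$ on $X$ by Cauchy's estimates, and so $|f_j(y)|\le r^{-j}$. Therefore $|q(y,\zeta)|\le(1-|\zeta|/r)^{-1}$. Applying this to the powers of $q$ gives $|q(y,\zeta)|\le1$. So $(y,\zeta)\in\widehat H$, and we conclude that $r\le1$.

Since $\rho\geq1/|g|_X$, the inequality $r\le 1$ yields
$$\mu(X\setminus U)\log m\le\log|g|_X .$$
Letting $m\to\infty$, we see that $\mu(W)=1$. As $W$ was arbitrary, $\mu$ is supported on $C$.

(ii) Let $f\in A$. By Rossi's theorem, $|f^ng|_U\le|f^ng|_{U\cap\Gamma_A}$ for $n\geq0$. Since $C\subseteq\operatorname{supp}g$, the closure of $\{x\in U:g(x)\ne0\}$ contains $C$. The case $n=0$ therefore shows that $U$ meets $\Gamma_A$. Taking $n$th roots gives $|f(x)|\le|f|_{U\cap\Gamma_A}$ whenever $x\in U$ and $g(x)\neq0$. Hence $|f|_C\le|f|_{W\cap\Gamma_A}$. Now let $W$ shrink to $C$, and use compactness. Q.E.D.

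Thus $y$ lies in an infinite connected subset of $F_y$ whenever it has a non-trivial Jensen measure. By Bishop's theorem this includes every $y\notin\Gamma_A$. More generally it includes every $y$ which lies in $\widehat E\setminus E$ for some closed $E$. These are the non-independent points, for which [4; 4.8] provides a perfect subset.

The argument for the next lemma is taken from the proof of [4; 4.6].

**Lemma 2.3** *Let $A$ be a natural uniform algebra, let $y\in\Phi_A$, and let $f\in A$. Then $\operatorname{Re}f(F_y)$ is an interval, possibly degenerate.*

**Proof.** Suppose not. After changing the sign of $f$ if necessary, there are $x\in F_y$ and $c\notin\operatorname{Re}f(F_y)$ with $\operatorname{Re}f(x)<c<\operatorname{Re}f(y)$. By Lemma 2.1, choose $g\in A$ with $g(y)=1$ whose support misses $\{\operatorname{Re}f=c\}$. Then $f(\operatorname{supp}g)$ lies in two closed rectangles, one on each side of the line $\operatorname{Re}\zeta=c$. Runge's theorem gives polynomials $p_n$ tending uniformly to $0$ on the left rectangle and to $1$ on the right one. The uniform limit of $g\,p_n(f)$ belongs to $J_x\setminus M_y$, a contradiction. Q.E.D.

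**Theorem 2.4** *Let $A$ be a natural uniform algebra, let $y$ be a point of discontinuity, and let $P$ be the largest perfect subset of $F_y$. Then $y\in P$ and $F_y\subseteq\widehat P$.*

**Proof.** By Rudin's theorem, each $f\in A$ has countable range on each compact subset of $F_y\setminus P$. Since $F_y$ has more than one point, Lemma 2.3 shows that $P\neq\emptyset$.

Suppose that $x\in F_y\setminus\widehat P$, and choose $f\in A$ with $f(x)=1$ and $|f|_P<1/2$. By Lemma 2.3, $\operatorname{Re}f$ takes every value in $[1/2,1]$ on the compact set $F_y\cap\{\operatorname{Re}f\geq1/2\}$. This set misses $P$, so we have a contradiction. Hence $F_y\subseteq\widehat P$.

In particular $y$ has a Jensen measure on $P$, so by Theorem 2.2(i) the component of $y$ in $F_y$ meets $P$. This component is either $\{y\}$ or a perfect set. In both cases $y\in P$. Q.E.D.

**Corollary 2.5** *Let $A$ be a natural uniform algebra.*

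*(i) If $y$ has a neighbourhood in which every point other than $y$ is an R-point, then $y$ is a point of continuity.*

*(ii) Every neighbourhood of a non-R-point contains an infinite connected set of non-R-points.*

**Proof.** The points of $F_y\setminus\{y\}$ are non-R-points, so (i) follows from Theorem 2.4.

For (ii), let $x\in F_y\setminus\{y\}$. Suppose that $N$ is a compact neighbourhood of $x$, with $y\notin N$, which contains no infinite connected set of non-R-points. Then $F_y\cap N$ is totally disconnected. So there is a relatively clopen subset $E$ of $F_y$ with $x\in E\subseteq\operatorname{int}N$.

No $z\in\operatorname{int}N$ has a non-trivial Jensen measure. Otherwise the component of $z$ in $F_z$ would be an infinite continuum, and it would have an infinite subcontinuum in $N\setminus\{z\}$. By Bishop's theorem, therefore, $\widehat{F_y}\cap\operatorname{int}N\subseteq F_y$, and so $E$ is clopen in $\widehat{F_y}$. The Shilov Idempotent Theorem gives $f\in A$ which is within $1/3$ of the characteristic function of $E$ on $F_y$. This contradicts Lemma 2.3. Q.E.D.

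Part (i) answers the question of [5] for uniform algebras. Part (ii) answers the question, raised at the end of [4], whether a natural uniform algebra can have an isolated non-R-point.

## 3. The hull of $J_x$

In this section we prove the converse of the connectedness theorem. The method is to place small finite sets near a point $x$, and to norm the functions on them by interpolation along a path starting at $x$. The spectrum of each finite piece is then close to $x$, while its norm detects the whole path. The same effect underlies Herrero's theorem [8] that a normal operator whose spectrum is connected and contains $0$ is a limit of nilpotent operators. For $R(X)$, by contrast, adjoining small regular clopen pieces does not destroy regularity [2].

For $\delta>0$ let $\Omega(\delta)$ be the open $\delta$-neighbourhood of $[0,1]$ in $\mathbb C$. For such a domain $\Omega$, a finite set $S\subseteq\Omega$, and a function $b$ defined on $S$, put
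$$\|b\|_{\Omega,S}=\inf\{|g|_\Omega: g\in H^\infty(\Omega),\ g=b\text{ on }S\}.$$
This is an algebra norm on $\mathbb C^S$, and it dominates $|b|_S$.

**Lemma 3.1** *Let $\Omega=\Omega(\delta)$, let $T\subseteq\Omega$ be compact, and let $\epsilon>0$. There is $m$ such that, for every $m$-element set $S\subseteq T$ and every $g\in H^\infty(\Omega)$,*
$$|g|_{[0,1]}\le\|g\|_{\Omega,S}+\epsilon|g|_\Omega .$$

**Proof.** By the theorems of Montel and Hurwitz, there is $m$ such that any function in the unit ball of $H^\infty(\Omega)$ with $m$ distinct zeros in $T$ has modulus at most $\epsilon/2$ on $[0,1]$. If $u=g$ on $S$ and $|u|_\Omega\le|g|_\Omega$, it follows that $|g-u|_{[0,1]}\le\epsilon|g|_\Omega$. Take the infimum over $u$. Q.E.D.

Let $Q$ be a cube, that is, a product of any number of copies of $[0,1]$. A *path of degree $n$* is a map $\gamma:[0,1]\to Q$ all of whose coordinates are polynomials of degree at most $n$. These paths form a compact space under coordinatewise convergence. Given closed, possibly empty, sets $G_n$ of paths of degree $n$, put
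$$R_n=\{(\gamma(0),\gamma(s)):\gamma\in G_n,\ 0\le s\le1\},\qquad R_\infty=\bigcap_m\overline{\bigcup_{n\geq m}R_n}.$$

**Proposition 3.2** *Let $Y$ be a non-empty closed subset of $Q$ with $R_\infty\subseteq Y\times Y$. There is a natural Banach function algebra $A$, on a space $X$ which is the disjoint union of $Y$ and clopen sets $G_n\times S_n$ with $S_n$ finite, such that $R_A$ is the union of $R_\infty$ and the diagonal of $X$. Moreover $A$ is uniformly dense in $C(X)$.*

**Proof.** By compactness, each neighbourhood of $Y$ in $Q$ contains all the paths in $G_n$ once $n$ is large. Choose $\delta_n\in(0,1)$ such that every polynomial $q$ of degree at most $n$ with $|q|_{[0,1]}\le1$ satisfies
$$|q(\zeta)-q(s)|\le1/n\qquad(s\in[0,1],\ |\zeta-s|<\delta_n).$$
Put $\Omega_n=\Omega(\delta_n)$. Choose a finite set $S_n\subseteq[0,\delta_n/2]$ for which the inequality of Lemma 3.1 holds with $\Omega=\Omega_n$ and $\epsilon=1/n$.

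Let $Z_n=G_n\times S_n$, and let $X$ be the disjoint union of $Y$ and the $Z_n$. Define $\pi:X\to Q$ to be the identity on $Y$, with $\pi(\gamma,s)=\gamma(s)$ on $Z_n$. Give $X$ the topology generated by the open subsets of the $Z_n$, the sets $X\setminus Z_n$, and the inverse images under $\pi$ of open sets. This topology is Hausdorff. It is compact, because a net which eventually leaves each $Z_n$ has a subnet whose image under $\pi$ converges to a point of $Y$. By the choice of $\delta_n$, for $x\in Y$ and points $(\gamma_\alpha,s_\alpha)\in Z_{n_\alpha}$ with $n_\alpha\to\infty$,
$$(\gamma_\alpha,s_\alpha)\to x\quad\text{if and only if}\quad\gamma_\alpha(0)\to x.\tag{1}$$

For $f\in C(X)$ and $\gamma\in G_n$, let $\|f\|_{n,\gamma}$ be the norm $\|\cdot\|_{\Omega_n,S_n}$ of the function $s\mapsto f(\gamma,s)$. Set
$$\|f\|=\max\Big\{|f|_Y,\ \sup_{n,\gamma}\|f\|_{n,\gamma}\Big\}.$$
The functions of finite norm form a Banach algebra. It contains the ideal $I_0$ of continuous functions supported in finitely many $Z_n$. It also contains $p\circ\pi$ for each polynomial $p$ in the coordinates of $Q$. Let $A$ be the closed subalgebra generated by these functions, and let $I$ be the closure of $I_0$. By the Stone–Weierstrass theorem, $A$ is uniformly dense in $C(X)$.

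We claim that if $f\in A$ and $v\in C(Q)$ agree on $Y$, then
$$\sup_{\gamma\in G_n}\Big|\ \|f\|_{n,\gamma}-|v\circ\gamma|_{[0,1]}\ \Big|\longrightarrow0\qquad(n\to\infty).\tag{2}$$
For a polynomial $p$, the choice of $\delta_n$ gives
$$\|p\circ\pi\|_{n,\gamma}\le|p\circ\gamma|_{\Omega_n}\le|p\circ\gamma|_{[0,1]}+O(1/n),$$
uniformly in $\gamma$. The choice of $S_n$ gives $|p\circ\gamma|_{[0,1]}\le\|p\circ\pi\|_{n,\gamma}+O(1/n)$. So (2) holds for $f=p\circ\pi$ and $v=p$, and it is unaffected by adding an element of $I_0$ to $f$. For general $f$ and $v$, choose $p$ and $f_0\in I_0$ with $\|f-p\circ\pi-f_0\|<\epsilon$. Then $|v-p|<\epsilon$ on a neighbourhood of $Y$, and hence on all the paths in $G_n$ for large $n$. The claim follows.

By (2), $\limsup_n\sup_\gamma\|f\|_{n,\gamma}\le|f|_Y$ for $f\in A$. Removing finitely many of the $Z_n$, we see that the norm of $f$ in $A/I$ is $|f|_Y$. Restriction therefore maps $A/I$ isometrically onto a dense, and hence closed and dense, subalgebra of $C(Y)$. Thus $A/I=C(Y)$, and a character which annihilates $I$ is evaluation at a point of $Y$. Any other character is non-zero on one of the direct summands $C(Z_n)$ of $A$, and is evaluation at a point of $Z_n$. So $A$ is natural.

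Since $A$ contains each $C(Z_n)$, no off-diagonal pair in $R_A$ involves a point outside $Y$. Let $x$ and $y$ be distinct points of $Y$.

Suppose first that $(x,y)\in R_\infty$, and let $f\in J_x$. There are nets $\gamma_\alpha\in G_{n_\alpha}$ and $t_\alpha\in[0,1]$ with $n_\alpha\to\infty$, $\gamma_\alpha(0)\to x$ and $\gamma_\alpha(t_\alpha)\to y$. By (1), eventually $\|f\|_{n_\alpha,\gamma_\alpha}=0$. If $v\in C(Q)$ extends $f|_Y$, then (2) gives $f(y)=\lim v(\gamma_\alpha(t_\alpha))=0$. Thus $(x,y)\in R_A$.

Suppose now that $(x,y)\notin R_\infty$. Choose disjoint open sets $U\ni x$ and $V\ni y$ in $Q$ such that $U\times V$ misses $R_n$ for all large $n$. Take $u,v\in C(Q)$, vanishing off $U$ and $V$ respectively, with $u=1$ near $x$ and $v(y)=1$. Choose $f\in A$ with $f=v$ on $Y$. Define $g=0$ on $Y$, and
$$g(\gamma,s)=u(\gamma(0))\,f(\gamma,s)\qquad((\gamma,s)\in Z_n).$$
If $n$ is large, $\gamma\in G_n$ and $u(\gamma(0))\ne0$, then $v\circ\gamma=0$. So (2) shows that $\sup_\gamma\|g\|_{n,\gamma}\to0$, whence $g\in I$. The function $f-g$ is $1$ at $y$, and by (1) it vanishes near $x$. Thus $(x,y)\notin R_A$. Q.E.D.

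For a relation $R$ we write $R(x)=\{y:(x,y)\in R\}$ and $R^{-1}(y)=\{x:(x,y)\in R\}$.

**Theorem 3.3** *Let $K$ be a non-empty compact Hausdorff space, and let $R\subseteq K\times K$. The following are equivalent:*

*(i) $R$ is closed, $R$ contains the diagonal, and $R(x)$ is connected for every $x\in K$;*

*(ii) there is a natural Banach function algebra $A$, with $K$ a subspace of $\Phi_A$, such that for every $x\in K$ the hull of $J_x$ is $R(x)$ and $F_x=R^{-1}(x)$.*

*When these conditions hold we can arrange that $\Gamma_A=\Phi_A$. If $K$ is metrizable, we can also arrange that $\Phi_A$ is metrizable and that $\Phi_A\setminus K$ is a countable set of isolated points.*

**Proof.** That (ii) implies (i) follows from Lemma 2.1 and the connectedness of the hull of $J_x$ [4; 3.2]. Assume (i).

We first note that if $L$ is a continuum in a cube, $O$ is an open set containing $L$, and $x,y\in L$, then some path of finite degree runs from $x$ to $y$ in $O$. Indeed $L$ is covered by convex open subsets of $O$, so a polygonal path $\beta$ joins $x$ to $y$ in $O$. Its Bernstein polynomials
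$$\sum_{k=0}^n\binom nk s^k(1-s)^{n-k}\beta(k/n)$$
lie in the cube and have the same endpoints. They converge to $\beta$ uniformly in each coordinate, so they lie in $O$ for large $n$.

Suppose that $K$ is metrizable. Embed it in $Q=[0,1]^{\mathbb N}$, fix a metric on $Q$, and take $Y=K$. Choose a sequence $(x_j,y_j)$ in $R$, every tail of which is dense in $R$. Choose paths $\gamma_j$ from $x_j$ to $y_j$, lying within $1/j$ of $R(x_j)$, and of degrees $n_1<n_2<\cdots$. Put $G_{n_j}=\{\gamma_j\}$, and let the other $G_n$ be empty. Then $R_\infty=R$, by the density of the tails and the closedness of $R$. Proposition 3.2 gives the result; its space $X$ is now second countable, and each $Z_n$ is finite.

In general, embed $K$ in a cube $Q_0$, and let $\mathcal W$ be the set of closed neighbourhoods of $R$ in $Q_0\times Q_0$. Put $Y=Q=Q_0\times[0,1]^{\mathcal W}$, and identify $K$ with $K\times\{0\}$. Let $G_n$ consist of the paths $s\mapsto(\gamma(s),\xi)$, with $\gamma$ of degree $n$ and $\xi$ constant, such that for each $W\in\mathcal W$
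$$\text{either }\xi_W=1,\quad\text{or }(\gamma(0),\gamma(s))\in W\text{ for all }s.$$
This set of paths is closed. Every member of $R_\infty$ has the form $((x,\xi),(y,\xi))$, where for each $W$ either $\xi_W=1$ or $(x,y)\in W$. If $\xi=0$, this forces $(x,y)\in R$.

Conversely, let $(x,y)\in R$, and let $\mathcal W_0\subseteq\mathcal W$ be finite. The set of $z$ with $(x,z)\in\bigcap\mathcal W_0$ is a neighbourhood of the continuum $R(x)$. It therefore contains a path $\gamma$ of finite degree from $x$ to $y$. Put $\xi_W=0$ for $W\in\mathcal W_0$ and $\xi_W=1$ otherwise. Then $(\gamma,\xi)\in G_n$ for all large $n$, so $((x,\xi),(y,\xi))\in R_\infty$. Letting $\mathcal W_0$ increase, we obtain $((x,0),(y,0))\in R_\infty$.

Thus the pairs in $R_\infty$ with at least one member in $K$ are exactly the pairs in $R$, and Proposition 3.2 applies again. Q.E.D.

The extra points cannot be avoided. Take $K=[0,1]$ and $R=\{(x,y):|x-y|\le1/2\}$. If we had $\Phi_A=K$, then a function in $J_0$ would vanish on $[0,1/2]$. It would therefore lie in $J_{1/4}$, and so vanish at $3/4$, although $3/4\notin R(0)$.

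**Corollary 3.4** *(i) For every compact Hausdorff space $F$ and every $y\in F$, there is a natural Banach function algebra with $F_y=F$.*

*(ii) For every infinite metrizable continuum $K$ and every $x\in K$, there is a natural Banach function algebra $A$, with $\Gamma_A=\Phi_A$, for which $x$ is the only non-R-point and the hull of $J_x$ is $K$.*

**Proof.** Apply Theorem 3.3 to the union of $F\times K$ and the diagonal of $K$. For (i), take $K$ to be a cube containing $F$. For (ii), take $F=\{x\}$, and note that isolated points of $\Phi_A$ are R-points. Q.E.D.

Part (ii) answers both forms of the question on solitary non-R-points in [4; Section 4]. In this algebra each $y\in K\setminus\{x\}$ has a neighbourhood consisting of R-points, and yet $F_y=\{x,y\}$. So the question of [5] has a negative answer for Banach function algebras.

## 4. Points of discontinuity for uniform algebras

In this section we show that, for metrizable sets, Theorem 2.4 gives the only topological restriction on $F_y$. We attach polydiscs to a polynomially convex set in such a way that the uniform norm controls derivatives of every order. Controlling a derivative by attached discs is the idea of Kallin's non-local algebra [9]; see [13] for non-locality of higher order.

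Let $\Delta$ be the closed unit disc. A polynomial on $\mathbb C^{\mathbb N}$ involves only finitely many coordinates, and we regard $\mathbb C^k$ as the span of the first $k$ of them. Let $K\subseteq\mathbb C^{\mathbb N}$ be compact and polynomially convex, and let $N_1,N_2,\dots$ be closed subsets of $K$.

Let $X$ consist of the points $(z,w)=(z,w^1,w^2,\dots)$ of $K\times\prod_k\Delta^k$ such that at most one $w^k$ is non-zero, and $z\in N_k$ if $w^k\ne0$. This is a compact metrizable space. It is the union of $K$, identified with $\{w=0\}$, and the closed sets $Y_k=N_k\times\Delta^k$. Each $Y_k\setminus K$ is open in $X$. The formula
$$\pi(z,w)=z+\sum_k w^k/k$$
defines a continuous map $\pi:X\to\mathbb C^{\mathbb N}$.

Let $B_k$ be the algebra of continuous functions on $Y_k$ which are holomorphic in $w^k$ on the open polydisc. It is the uniform closure of the polynomials in $w^k$ with coefficients in $C(N_k)$, and so it is natural on $Y_k$. Let $I_k$ be the ideal of functions in $B_k$ whose Taylor coefficients in $w^k$ of degree less than $k$ all vanish. We extend these functions by zero to $X$. Finally, let $A$ be the uniform closure of the algebra
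$$\{p\circ\pi:p\text{ a polynomial}\}+I_1+I_2+\cdots .$$

**Proposition 4.1** *(i) $A$ is a natural uniform algebra on $X$.*

*(ii) For $f\in A$ there are polynomials $p_n$, converging to $f$ uniformly on $K$, with the following property. For each multi-index $\alpha$ and all sufficiently large $k$, the sequence $(\partial^\alpha p_n)$ converges uniformly on the polynomial hull of $N_k$. If also $x\in N_k$ and $f\in J_x$, then the limit vanishes on a neighbourhood of $x$ in $N_k$.*

*(iii) Let $y\in K$ and $x=(z,w)\in X$. Suppose that some polynomial $p$ with $p(y)=1$ vanishes near $z$ in $K$. If $w\neq0$, or if some neighbourhood of $z$ meets only finitely many $N_k$, then $x\notin F_y$.*

**Proof.** (i) The polynomials separate the points of $K$, and $I_k$ separates each point of $Y_k\setminus K$ from every other point of $X$. Note that $A|_{Y_k}\subseteq B_k$, so that $I_k$ is an ideal of $A$.

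Let $\varphi$ be a character of $A$. If $\varphi(u)=1$ for some $u\in I_k$, then $b\mapsto\varphi(ub)$ is a character of $B_k$. It is evaluation at some $x\in Y_k$, and $\varphi(f)=\varphi(uf)=f(x)$ for all $f\in A$.

Otherwise $\varphi$ annihilates every $I_k$. There is a point $z\in\mathbb C^{\mathbb N}$ with $\varphi(p\circ\pi)=p(z)$ for all polynomials $p$, and it suffices to show that $z\in K$. If not, choose $p$ with $p(z)=1$ and $|p|_K<1/2$. There is $m$ such that $|p\circ\pi|\le1/2$ on $Y_k$ for all $k>m$. There is also $\delta\in(0,1)$ such that $|p\circ\pi|\le 1/2$ on $N_k\times\delta\Delta^k$ for $k\le m$.

Form $f_n$ from $p^n\circ\pi$ by replacing it on $Y_k$, for each $k\le m$, by its Taylor polynomial in $w^k$ of degree $k-1$. We have subtracted an element of $I_1+\dots+I_m$, so $f_n\in A$ and $\varphi(f_n)=1$. By Cauchy's estimates, the coefficients of these Taylor polynomials have modulus at most $\delta^{-m}2^{-n}$. Hence $|f_n|_X\to0$, a contradiction.

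(ii) Write $f=\lim_n(p_n\circ\pi+g_n)$, with $g_n\in\sum_k I_k$. Then $p_n\to f$ uniformly on $K$. Suppose that $k>|\alpha|$ and that $\alpha$ involves only the first $k$ variables. Differentiating in $w^k$ on $Y_k$, we obtain
$$\partial_{w^k}^\alpha(p_n\circ\pi+g_n)(z,0)=k^{-|\alpha|}\partial^\alpha p_n(z)\qquad(z\in N_k).$$
By Cauchy's estimates, $\partial^\alpha p_n$ converges to $k^{|\alpha|}\partial_{w^k}^\alpha f(\cdot,0)$ uniformly on $N_k$. It is therefore uniformly Cauchy on the hull of $N_k$. The formula for the limit gives the last assertion.

(iii) In either case $x$ has a neighbourhood contained in $K\cup Y_1\cup\dots\cup Y_m$, for some $m\geq1$. Choose $\chi\in C(K)$ with $\chi=1$ near $z$ and $\chi p=0$ on $K$. For $k\le m$, the function
$$g_k(z',w^k)=\chi(z')\,p(z'+w^k/k)^m$$
on $Y_k$ belongs to $I_k$. The function $p^m\circ\pi-g_1-\dots-g_m$ lies in $J_x\setminus M_y$. Q.E.D.

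A first application shows that the conclusion of [4; 4.5] cannot be improved to say that $F_y$ is connected.

**Example** Let $K=D_1\cup D_2\subseteq\mathbb C^2$, where $D_1=\Delta\times\{0\}$ and $D_2=\{0\}\times\Delta$. Let every $N_k$ be the boundary circle $T$ of $D_2$, and let $y=(1/2,0)$. The maximum principle on $D_1$ shows that $y\notin\Gamma_A$, and the identity principle shows that $D_1\subseteq F_y$. Part (iii), with $p=2z_1$, gives $F_y\subseteq D_1\cup T$.

Now let $x\in T$ and $f\in J_x$. By (ii), each $\lim_n\partial_1^jp_n$ is a disc algebra function on $D_2$ which vanishes on an arc of $T$. It therefore vanishes at the origin. So the Taylor series of $f|_{D_1}$ is zero, and $f(y)=0$. Hence $F_y=D_1\cup T$, the disjoint union of a disc and a circle.

For the general case we use a string of the spheres constructed by Wermer [14] and Rudin [11]. Let $\mathbb S$ be the Riemann sphere, and let $\Lambda\subseteq\mathbb C$ be an arc of positive area [10], with endpoints $\zeta_0$ and $\zeta_1$. By deleting small neighbourhoods of a countable dense subset of $\Lambda$, we obtain a compact, totally disconnected set $C\subseteq\Lambda\setminus\{\zeta_0,\zeta_1\}$ of positive area. The open set $\mathbb S\setminus C$ is connected and dense, since $\mathbb S\setminus\Lambda$ is.

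The function $g(\zeta)=\int_C(\eta-\zeta)^{-1}\,d\,\mathrm{area}(\eta)$ is continuous on $\mathbb S$ and holomorphic off $C$, and $\zeta g(\zeta)$ has a non-zero limit at $\infty$. Choose $c\in\mathbb C\setminus C$ with $g(c)\neq0$. The three functions
$$g(\zeta),\qquad\zeta g(\zeta),\qquad\frac{g(\zeta)-g(c)}{\zeta-c}$$
separate the points of $\mathbb S$. Indeed $\infty$ is the only point at which the first vanishes and the second does not. A finite $\zeta$ is determined by the first two if $g(\zeta)\ne0$, and by the third otherwise. After a translation we obtain a continuous injection $\psi:\mathbb S\to\mathbb C^3$, holomorphic off $C$, with $\psi(\zeta_0)=0$. Put $a=\psi(\zeta_1)$.

Define $\psi_j:\mathbb S\to(\mathbb C^3)^{\mathbb N}$ by
$$\psi_j(\zeta)=(0,\dots,0,\psi(\zeta),a,a,\dots),$$
with $\psi(\zeta)$ in the $j$th place. The spheres $\Sigma_j=\psi_j(\mathbb S)$ miss $0$ and converge to $0$. Consecutive spheres meet only at $\psi_j(\zeta_0)=\psi_{j+1}(\zeta_1)$, and other pairs are disjoint. Set
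$$\Sigma=\{0\}\cup\bigcup_j\Sigma_j,\qquad L=\{0\}\cup\bigcup_j\psi_j(\Lambda),\qquad E=\{0\}\cup\bigcup_j\psi_j(C).$$
Then $L$ is an arc from $0$ to $\psi_1(\zeta_1)$. The set $E$ is a compact, totally disconnected subset of $L$, and it omits the endpoint $\psi_1(\zeta_1)$. By enumerating coordinates we regard $\Sigma^{\mathbb N}$ as a subset of $\mathbb C^{\mathbb N}$. From now on $K$ denotes its polynomial hull.

**Lemma 4.2** *For each $z\in K\setminus\{0\}$ there is a polynomial $p$ with $p(0)=1$ which vanishes near $z$ in $K$.*

**Proof.** Write $z_{ij}\in\mathbb C^3$ for the $j$th entry in the $i$th factor. Let $\ell$ be an affine function on $\mathbb C^3$ with $\ell(0)=1$ and $\ell(a)=0$. In a point of $\Sigma$, a non-zero entry is always followed by $a$. So, for every linear functional $u$ on $\mathbb C^3$, the polynomial $u(z_{ij})\ell(z_{i,j+1})$ vanishes on $\Sigma^{\mathbb N}$, and hence on $K$. At the given point some $u(z_{ij})$ is non-zero. Take $p=\ell(z_{i,j+1})$. Q.E.D.

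**Lemma 4.3** *Let $F$ be a compact metric space, and let $y\in F$ be a point all of whose neighbourhoods are uncountable. There is an embedding $e:F\to L^{\mathbb N}$ with $e(y)=0$ and $e(F)\supseteq E^{\mathbb N}$.*

**Proof.** Choose disjoint Cantor sets in $F\setminus\{y\}$ which converge to $y$. Together with $y$ they form a Cantor set $D$. Since $E^{\mathbb N}$ is also a Cantor set, and the Cantor set is homogeneous, there is a homeomorphism $(h_i):D\to E^{\mathbb N}$ taking $y$ to $0$. If $D=F$ we are done.

Otherwise identify $L$ with $[0,1]$, so that $E\subseteq[0,b]$ for some $b<1$. Extend each $h_i$ to a continuous map $F\to[0,b]$. Let $(H_i)$ be a sequence of closed balls, disjoint from $D$, whose interiors form a base for $F\setminus D$. Put
$$e_i(x)=\max\Big\{h_i(x),\ \frac{d(x,D)}{d(x,D)+d(x,H_i)}\Big\}.$$
Then $e=(e_i)$ agrees with $(h_i)$ on $D$, and $e_i^{-1}(1)=H_i$. If $x\notin D$ and $x'\ne x$, then some $H_i$ contains $x$ but not $x'$. So $e$ is injective. Q.E.D.

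**Theorem 4.4** *Let $F$ be a compact metrizable space, and let $y\in F$. The following are equivalent:*

*(i) there is a natural uniform algebra $A$, with $F$ a subspace of $\Phi_A$, such that $F_y=F$;*

*(ii) either $F=\{y\}$, or every neighbourhood of $y$ in $F$ is uncountable.*

*When these conditions hold, $\Phi_A$ may be taken to be metrizable.*

**Proof.** That (i) implies (ii) follows from Theorem 2.4, since non-empty open subsets of a compact perfect space are uncountable.

Assume (ii). The case $F=\{y\}$ is trivial, so by Lemma 4.3 we may suppose that $y=0$ and $E^{\mathbb N}\subseteq F\subseteq\Sigma^{\mathbb N}$. Fix a metric $d$ on $K$. Let $A$ be the algebra of Proposition 4.1 for the sets
$$N_k=\{z\in K:\ d(z,F)\le1/k\le d(z,0)\}.$$

Let $(z,w)\in X\setminus F$. If $w\neq0$, then $z$ lies in some $N_k$, and so $z\neq0$. If $w=0$, then $z\notin F$; so again $z\neq0$, and some neighbourhood of $z$ meets only finitely many $N_k$. By Lemma 4.2 and Proposition 4.1(iii), $(z,w)\notin F_y$. Thus $F_y\subseteq F$.

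For the reverse inclusion, let $x\in F\setminus\{0\}$ and $f\in J_x$. We must show that $f(0)=0$. Take $(p_n)$ as in Proposition 4.1(ii).

By a *cell* we mean a product $\Pi=\prod_i\Pi_i$, where each $\Pi_i$ is either $\{0\}$ or one of the spheres $\Sigma_j$, and at least one is a sphere. The cells cover $\Sigma^{\mathbb N}\setminus\{0\}$. The maximum principle, applied in one factor at a time, shows that $\Pi$ lies in the polynomial hull of $\Pi\cap E^{\mathbb N}$. The latter is a compact subset of $F\setminus\{0\}$, so it lies in $N_k$ for all large $k$. Hence, for every $\alpha$, the limit
$$f_\alpha=\lim_n\partial^\alpha p_n$$
exists uniformly on each cell. In each spherical factor of a cell it is continuous on $\mathbb S$ and holomorphic off $C$. Call a point of $\Sigma^{\mathbb N}\setminus\{0\}$ *flat* if all the $f_\alpha$ vanish there. Note that $f$ vanishes at each flat point.

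Let $\Pi$ be a cell containing $x$. For large $k$, the set $N_k$ is a neighbourhood of $x$ in $K$. So, by Proposition 4.1(ii), each $f_\alpha$ vanishes on a non-empty open subset of $\Pi$. A basic open set restricts only finitely many factors, and we may apply the identity principle in each of these in turn. Thus every point of $\Pi$ is flat. In particular there is a flat point each of whose factors is either $0$ or of the form $\psi_j(\zeta_1)$.

Next suppose that $z$ is flat, and that its $i$th factor is $\psi_j(\zeta_1)$. Let $\gamma(\zeta)$ be obtained from $z$ by changing this factor to $\psi_j(\zeta)$. Then $\gamma(\mathbb S)$ lies in a cell, so $(\partial^\alpha p_n)\circ\gamma\to f_\alpha\circ\gamma$ uniformly on $\mathbb S$. Only three coordinates of $\gamma$ vary, and they are holomorphic near $\zeta_1$. By the chain rule, each derivative of $(\partial^\alpha p_n)\circ\gamma$ at $\zeta_1$ is a finite linear combination of numbers $\partial^\beta p_n(z)$, with coefficients independent of $n$. These numbers tend to $0$. So $f_\alpha\circ\gamma$ vanishes to infinite order at $\zeta_1$, and hence identically. In particular $\gamma(\zeta_0)$ is flat.

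We may therefore replace a factor $\psi_j(\zeta_1)$ by $\psi_{j+1}(\zeta_1)$ without losing flatness. For each $m$, finitely many such moves produce a flat point whose first $m$ factors are all either $0$ or of the form $\psi_j(\zeta_1)$ with $j\geq m$. These points converge to $0$. Since $f$ is continuous, $f(0)=0$. Q.E.D.

Taking $F$ to be the Cantor set, we obtain a natural uniform algebra with a point of discontinuity $y$ for which $F_y$ is totally disconnected. So the hypothesis $y\notin\Gamma_A$ in [4; 4.5] cannot simply be replaced by the assumption that $y$ is a point of discontinuity, even for uniform algebras.

Metrizability is needed in Theorem 4.4. If the set $P$ of Theorem 2.4 is metrizable, then $\widehat P$ is the character space of a separable algebra, and so $F_y$ is metrizable too. This excludes, for instance, a Cantor set joined at $y$ to the one-point compactification of an uncountable discrete space. We have not determined the non-metrizable sets $F_y$ for uniform algebras. Nor do we have a description of the whole relation $R_A$ for uniform algebras, in the manner of Theorem 3.3.

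## 5. Separated points and countability

In this section we turn to the hull-kernel topology, for which the sets $\{f\neq0\}$, $f\in A$, form a base. An algebra is *weakly regular* if each non-empty Gelfand open set contains a non-empty hull-kernel open set. A point is separated in the hull-kernel topology if and only if it is both an R-point and a point of continuity [4; 2.2]. It is asked after [4; 2.3] whether a weakly regular algebra on a metrizable space has a dense $G_\delta$ of separated points. In fact it need not have any.

**Example** Put $A_0=\mathbb C$. Let $A_n$ consist of the continuous functions $f$ on $\Delta^n$ which are holomorphic in $z_n$ on the open disc and satisfy $f(\cdot,0)\in A_{n-1}$. A character of $A_n$ which annihilates the ideal $\{f:f(\cdot,0)=0\}$ comes from $A_{n-1}$. Any other character is a point evaluation, as in the proof of Proposition 4.1(i). By induction, $A_n$ is natural. Hence the uniform closure $A$ of $\bigcup_nA_n$ is natural on $\Delta^{\mathbb N}$.

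The algebra $A$ contains $u(z_1,\dots,z_n)z_{n+1}$ for every $u\in C(\Delta^n)$, so it is weakly regular. On the other hand, if $f\in A$, then $f(z_1,\dots,z_n,0,0,\dots)$ belongs to $A_n$ for each $n$. Suppose that $f$ vanishes on a non-empty basic open set, which restricts the first $n$ coordinates. Applying the identity principle to $z_n,z_{n-1},\dots,z_1$ in turn, we find that $f$ vanishes on the disc $\Delta\times\{0\}\times\{0\}\times\cdots$. This disc therefore lies in the hull of every $J_x$, and $A$ has no R-points.

The other question in [4; Section 2] is whether a natural, non-regular algebra can have a first or second countable hull-kernel topology. For uniform algebras this is impossible.

**Proposition 5.1** *Let $A$ be a natural uniform algebra on $X$. If the hull-kernel topology is first countable at $y$, then $y$ is a point of continuity.*

**Proof.** Recall that each function in $A$ attains its maximum modulus at a strong boundary point [6; Chapter II]. This is a point $z$ such that, for each neighbourhood $N$ of $z$, some $u\in A$ has $u(z)=1=|u|_X$ and $|u|_{X\setminus N}<1$. Multiplying by a high power of such a $u$, we can find a function in $A$ of norm at most $2$ which is $1$ at $z$ and vanishes on any given finite set omitting $z$.

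Let the sets $\{f_k\ne0\}$ form a decreasing hull-kernel base at $y$. Suppose that $x\in F_y\setminus\{y\}$, and choose $g\in A$ with $g(y)=0$ and $g(x)=1$. Since $x\in\operatorname{supp}f_k$, for large $m$ the function $f_kg^m$ attains its maximum modulus only where $f_k\neq0$ and $|g|>1/2$. Choose a strong boundary point $x_k$ with these two properties. Then $x_k\to y$ in the hull-kernel topology. As this topology is $T_1$, no point occurs infinitely often in the sequence. Let $x_\infty$ be a Gelfand cluster point of $(x_k)$. Clearly $x_\infty\neq y$.

Choose $h_0\in A$ with $h_0(y)=1$ and $h_0(x_\infty)=0$. Suppose that $h_j$ is $1$ at $y$ and vanishes at $x_\infty,x_{k_1},\dots,x_{k_j}$. There is a later term $x_{k_{j+1}}$, distinct from all these points, at which $|h_j|<2^{-j}$. By the first paragraph there is $h_{j+1}\in A$ which is $1$ at $y$, vanishes at $x_\infty,x_{k_1},\dots,x_{k_{j+1}}$, and satisfies $|h_{j+1}-h_j|_X\le2^{1-j}$. The limit of $(h_j)$ is $1$ at $y$ and vanishes on a subsequence of $(x_k)$. This contradicts the hull-kernel convergence. Q.E.D.

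For Banach function algebras, the norms of Section 3 give the opposite answer.

**Theorem 5.2** *There is a natural, non-regular Banach function algebra whose hull-kernel topology is second countable.*

**Proof.** Let $D=\{-1,-1/2,-1/3,\dots\}$ and $X=D\cup[0,1]$. Choose $d_1,d_2,\ldots\in C[0,1]$ such that the sets $U_i=\{d_i\neq0\}$ are non-empty and form a base for $[0,1]$. Put $g_i=d_i-d_i(0)$.

We shall choose decreasing domains $\Omega_k=\Omega(\delta_k)$, with $\delta_k<1/k$. Given $\Omega_k$, let $m_k$ be the integer provided by Lemma 3.1 for $T=\overline D\cap\Omega_k$ and $\epsilon=1/k$. Put
$$\nu_k(f)=\sup\{\|f\|_{\Omega_k,S}:S\subseteq D\cap\Omega_k,\ S\text{ has }m_k\text{ elements}\}.$$
By Newton's interpolation formula, $\nu_k(f)$ is at most a constant times the supremum of the moduli of the divided differences of $f$ on $D$ of order less than $m_k$. For a polynomial $p$, therefore, $\nu_k(p)$ is dominated by the $C^{m_k}$ norm of $p$ on $[-1,0]$. By Cauchy's formula for divided differences, it is also dominated by $|p|_W$, for any bounded open neighbourhood $W$ of $X$ in $\mathbb C$.

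At stage $n$ we choose polynomials $p_{i,n}$, for $i\le n$, which vanish at $0$ and satisfy
$$\Big|g_i-\sum_{l=i}^np_{i,l}\Big|_{[0,1]}<2^{-n},\qquad|p_{i,n}|_{[-1,0]}<2^{-n},\qquad\nu_k(p_{i,n})<2^{-n}\quad(k<n).$$
This is possible because the function to be approximated is continuous on $[0,1]$ and vanishes at $0$. It is thus a uniform limit on $[0,1]$ of smooth functions vanishing on $[-1,0]$, and these can be approximated by polynomials in any $C^m[-1,1]$. For $i<n$ we have $|p_{i,n}|_{[0,1]}<3\cdot2^{-n}$. We complete stage $n$ by choosing $\delta_n$ so small that these inequalities hold on $\Omega_n$ as well.

Set $\|f\|=\max\{|f|_X,\sup_k\nu_k(f)\}$. Let $A$ be the closure of the polynomials in the Banach algebra of those $f\in C(X)$ with $\|f\|<\infty$. A neighbourhood $W$ as above contains all but finitely many $\Omega_k$, so $\|p\|\le c_W|p|_W$ for all polynomials $p$ and some constant $c_W$. By Runge's theorem, $1/(t-\lambda)\in A$ for each $\lambda\notin X$, where $t$ is the coordinate function. Since $t$ generates $A$, the algebra is natural on $X$. In particular it contains the characteristic function of each point of $D$. Also $\|p_{i,n}\|\le3\cdot2^{-n}$ for $n>i$. So $\sum_np_{i,n}$ converges in $A$, and $d_i$ has an extension in $A$.

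Suppose that $f\in A$ has infinitely many zeros in $D$, and let $p$ be a polynomial with $\|f-p\|<\epsilon$. For each $k$, the function $f$ vanishes on some $m_k$-element set $S\subseteq D\cap\Omega_k$. Lemma 3.1 then gives
$$|p|_{[0,1]}\le\epsilon+|p|_{\Omega_k}/k.$$
Letting $k\to\infty$, we obtain $|f|_{[0,1]}\le2\epsilon$. Hence $f$ vanishes on $[0,1]$.

It follows that each hull-kernel open set which meets $[0,1]$ contains all but finitely many points of $D$. So the hull-kernel topology is not Hausdorff, and $A$ is not regular. The singletons in $D$, together with the sets $U_i\cup\{-1/j:j\geq m\}$, form a countable base for this topology. Q.E.D.

## References

[1] J.F. FEINSTEIN, Trivial Jensen measures without regularity, *Studia Math.*, 148 (2001) 67–74.

[2] J.F. FEINSTEIN, Regularity of $R(X)$ does not pass to finite unions, arXiv:1912.02602.

[3] J.F. FEINSTEIN, R. MORTINI, Partial regularity and $t$-analytic sets for Banach function algebras, *Math. Z.*, 271 (2012) 139–155.

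[4] J.F. FEINSTEIN, D.W.B. SOMERSET, Non-regularity for Banach function algebras, *Studia Math.*, 141 (2000) 53–68; arXiv:math/9811063.

[5] J.F. FEINSTEIN, H. YANG, Regularity points and Jensen measures for $R(X)$, *Studia Math.*, 235 (2016) 157–171.

[6] T.W. GAMELIN, *Uniform Algebras*, Prentice-Hall, Englewood Cliffs, N.J., 1969.

[7] T.W. GAMELIN, N. SIBONY, Subharmonicity for uniform algebras, *J. Funct. Anal.*, 35 (1980) 64–108.

[8] D.A. HERRERO, Normal limits of nilpotent operators, *Indiana Univ. Math. J.*, 23 (1974) 1097–1108.

[9] E. KALLIN, A nonlocal function algebra, *Proc. Nat. Acad. Sci. U.S.A.*, 49 (1963) 821–824.

[10] W.F. OSGOOD, A Jordan curve of positive area, *Trans. Amer. Math. Soc.*, 4 (1903) 107–112.

[11] W. RUDIN, Subalgebras of spaces of continuous functions, *Proc. Amer. Math. Soc.*, 7 (1956) 825–830.

[12] W. RUDIN, Continuous functions on compact spaces without perfect subsets, *Proc. Amer. Math. Soc.*, 8 (1957) 39–42.

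[13] S. SIDNEY, More on high-order non-local uniform algebras, *Illinois J. Math.*, 18 (1974) 177–192.

[14] J. WERMER, Polynomial approximation on an arc in $C^3$, *Ann. of Math.*, (2) 62 (1955) 269–270.
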